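\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbb G}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fu}{\mathfrak u}\newcommand{\fo}{\mathfrak o}
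\newcommand{\git}{/\!/}\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ht}{ht}\DeclareMathOperator{\val}{val}\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{The moduli of gauged maps in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Fernandez Herrero proved that, in characteristic zero, the stack of gauged maps from a curve to an affine $G$-scheme $X$ has a $\Theta$-stratification, and that its semistable locus has a moduli space proper over $X\git G$. We extend this theorem to every Noetherian base and improve proper to projective. With no condition on the characteristic, the strata are bounded and the semistable locus has a quasi-projective adequate moduli space. If the positive residue characteristics exceed the height of a representation containing $X$, this space is projective over $X\git G$. If they are also good for $G$, the strata form a $\Theta$-stratification. The height bound does not involve the genus, the degree or the stability parameter, and it is sharp for every prime. We also construct projective moduli spaces of stable gauged maps to projective targets in all characteristics.
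\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A gauged map from a smooth projective curve $C$ to an affine $G$-scheme $X$ is a principal $G$-bundle $E$ on $C$ together with a section of $E(X)$. Vector bundles, Bradlow pairs, quiver bundles and bundles of algebras are all of this form. Halpern-Leistner and Fernandez Herrero \cite{HF} developed Harder--Narasimhan theory for the stack $\cM=\mathrm{Map}(C,X/G)$ of these objects. Over any Noetherian base, they show that a numerical invariant $\mu$ defines a weak $\Theta$-stratification of $\cM$. In characteristic zero they prove much more: the strata are embedded and bounded, and the semistable locus of each degree has a good moduli space, proper over $X\git G$. This moduli space is an algebraic space. Its projectivity, known from Schmitt's work \cite{Sch} over a field of characteristic zero, is left open in \cite[Rem.~5.24]{HF}.

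It is natural to ask whether the full theorem holds in every characteristic, with a projective moduli space. We show that it does not, and we prove it in the optimal range of characteristics, as measured by the height.

Let $C\to S$ be a smooth projective family of geometrically connected curves over a Noetherian scheme, and let $G$ be a split connected reductive group over $S$. Let $X$ be a closed $G$-stable subscheme of a representation $W$. Every affine $G$-scheme of finite type has this form locally on $S$. The \emph{height} of $W$ is
\[
\Ht(W)=\max_\beta\ \sum_{\alpha>0}|\langle\beta,\alpha^\vee\rangle|,
\]
where $\beta$ runs over the weights of $W$ and $\alpha$ over the positive roots. We say that $W$ has \emph{low height} if every residue characteristic of $S$ is zero or greater than $\Ht(W)$. The invariant $\mu=-\wt(\cL)/\sqrt b$ is that of \cite{HF}. The line bundle $\cL$ depends on a representation $V$ and a rational character $\chi$ of $G$; see \S\ref{ss:invariant}.

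\begin{thm}\label{thm:main}
Let $\cM_d\subset\cM$ be the substack where the $G$-bundle has degree $d$.
\begin{enumerate}
\item For every $c\ge0$, the stack $\cM_d^{\mu\le c}$ is of finite type over $S$. The semistable locus $\cM_d^{\sst}$ has an adequate moduli space $M_d$, which is a quasi-projective scheme over $S$. If $V$ is faithful, a multiple of $\cL$ descends to an $S$-ample line bundle on $M_d$.
\item If $W$ has low height, the Hitchin morphism $M_d\to X\git G$ is projective.
\item Suppose that $W$ has low height, and that the residue characteristics are good for those simple factors of $G$, if any, that act trivially on $W$. Then $\mu$ defines a $\Theta$-stratification of $\cM$.
\end{enumerate}
\end{thm}

Over $\bQ$ the hypotheses of (2) and (3) are empty and adequate moduli spaces are good. We thus recover \cite[Thm.~1.2]{HF}, with projective in place of proper. The centers of the unstable strata are semistable loci for the targets $X^{\lambda=0}/L_\lambda$ \cite[Prop.~5.10]{HF}. Restriction to a Levi subgroup does not increase the height, so the theorem applies to the centers as well.

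For every prime, neither (2) nor (3) holds under a weaker bound on the height.

\begin{thm}\label{thm:sharp}
Let $C$ be a non-ordinary curve over an algebraically closed field of characteristic $p$, and let $X=W$ be a semisimple representation of $\SL_2$. Let $V$ be the standard representation. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Ht(W)<p$.
\item[(b)] For $G=\SL_2$, the Hitchin morphism is proper.
\item[(c)] For $G=\SL_2\times\bG_m$, with $\bG_m$ scaling $W$, the invariant $\mu$ defines a $\Theta$-stratification for every $\chi$.
\end{enumerate}
\end{thm}

\begin{ex}
The noncommutative Hurwitz spaces of \cite[Ex.~1.1]{HF} parameterize bundles of associative algebras of rank $n$. Here $G=\GL(V)$ and $W=\mathrm{Hom}(V\otimes V,V)\oplus V$, which has height $3n-3$. So Theorem~\ref{thm:main}(1) applies over $\bZ$, and the whole theorem applies over $\bZ[1/(3n-3)!]$, in every genus and degree.
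\end{ex}

\subsection{Projectivity via finite dimensional GIT}
The existence theorem for moduli spaces used in \cite{HF} requires characteristic zero, so we return to geometric invariant theory. We realize $\cM_d$ as a locally closed substack of a stack $\cP$ that is projective over the stack of vector bundles. On $\cP$ there is a stability parameter $\tau$ that penalizes the boundary. An elementary estimate for linear inequalities bounds the semistable points uniformly in $\tau$. For each $\tau$ we identify semistability with GIT semistability on a Quot scheme whose points are all vector bundles. We then show that the semistable locus is constant for large $\tau$. None of this uses the rationality of Kempf's instability flag, which fails in positive characteristic.

\subsection{The role of the height}
Low height enters through a single fact: a nilpotent element of $\fg$ that kills a vector of $W$ exponentiates to an element of $G$ that fixes it. This turns an infinitesimal deformation of a Harder--Narasimhan filtration into an automorphism that moves the filtration, which is impossible. The same argument shows that Kempf's flag is unique as a scheme. We use this to extend a degenerating gauged map over the generic point of the special curve, after a base change that comes from the base alone.

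\subsection{Projective-over-affine targets}
Let $Y$ be a $G$-scheme that is projective over its affinization $X\subset W$ and has an ample equivariant line bundle. The general theorem of \cite{HF} concerns the stack $\cM^G_n(Y)$ of $n$-pointed Kontsevich stable gauged maps, with an invariant $\mu_\delta$ depending on two weights $\delta_{\rm gen},\delta_{\rm mrk}\ge0$.

\begin{thm}\label{thm:general}
Let $\delta_{\rm gen}$ be rational and $\delta_{\rm mrk}=0$. For every $d\in H_2(Y/G)$, the $\mu_\delta$-semistable locus of $\cM^G_n(Y)_d$ is open and has an adequate moduli space that is quasi-projective over $S$. If $W$ has low height, this space is projective over $X\git G$. In particular, if $Y$ is projective over $S$, then so is the moduli space, in every characteristic.
\end{thm}

Some restriction on $\delta_{\rm mrk}$ is necessary even over $\mathbb C$, although none is imposed in \cite{HF}; see Example~\ref{ex:marking}. Unlike \cite{HF}, we treat only split connected groups, and we prove the stratification statement only for affine targets.

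\subsection{Related work}
\emph{Moduli spaces.} Treating an affine decoration as a projective one with a large parameter is Schmitt's idea \cite{Sch}. For $G$-bundles without decoration, moduli spaces in positive characteristic were constructed in \cite{GLSS}, and semistable reduction was proved by Heinloth \cite{He1}. The closest precedent for Theorem~\ref{thm:main} is the work of Fernandez Herrero and Zhang \cite{FZ}. They obtain moduli spaces, a $\Theta$-stratification and a proper Hitchin morphism for Higgs bundles and connections, assuming that the adjoint representation has low height.

\emph{Low height.} The exponential in this setting goes back to Serre \cite{Se}; see also \cite{BDP}. Rationality of the instability flag for low height representations is due to \cite{IMP}, and is applied to Hitchin pairs in \cite{BP}. For $W=0$, Theorem~\ref{thm:main}(3) amounts to Behrend's conjecture \cite{Beh} in good characteristic. Heinloth \cite{He2} proved that conjecture under explicit bounds on the characteristic. The counterexamples in \cite{He2,Pa} show that the factors acting trivially on $W$ do require some hypothesis.

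\section{Preliminaries}

\subsection{Notation}
We may assume that $S$ is connected. Let $g$ be the genus of $\pi:C\to S$, and let $\cO_C(1)$ be relatively ample of degree $q$. Fix a split maximal torus and a Borel subgroup $T\subset B\subset G$. Representations are on vector bundles over $S$, and faithful means that the homomorphism is a closed immersion. Line bundles on moduli stacks are rational and are written additively.

For a cocharacter $\lambda$, we write $W^j$ for the weight space of weight $j$, and $W^{\ge j}$ or $W^{\lambda\ge j}$ for the sum of those of weight at least $j$. The groups $P_\lambda$, $L_\lambda$, $U^-_\lambda$ have Lie algebras $\fg^{\ge0}$, $\fg^0$, $\fg^{<0}$.

A filtration of a point $x$ of a stack is a map $f$ from $\Theta=\mathbb A^1/\bG_m$ with $f(1)\cong x$, and $\gr f=f(0)$. A filtration of a geometric point $(E,s)$ of $\cM$ consists of a dominant cocharacter $\lambda$ and a reduction $E_P$ to $P=P_\lambda$ such that $s$ lies in $E_P(W^{\ge0})$ \cite[\S1]{HF}. Its associated graded is $(E_L,s_0)$, where $E_L$ is the induced $L_\lambda$-bundle and $s_0$ is the image of $s$ in $E_L(W^0)$.

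\subsection{The numerical invariant}\label{ss:invariant}
For a representation $V$, put $(\lambda,\lambda')_V=\sum_\beta\beta(\lambda)\beta(\lambda')$, summing over the weights with multiplicity. We assume that this form is positive definite on the span of the coroots. Fix a rational character $\chi$ and a Weyl-invariant rational quadratic norm $b$.

For a family of line bundles $A$ on $C$, let $\langle A\rangle=\frac1q\langle A,\cO_C(1)\rangle$ be the normalized Deligne pairing. Over an algebraically closed field it is numerically equivalent to the restriction of $A$ to any point of $C$. For a family of vector bundles $\cE$, put
\[
\cD(\cE)=-\tfrac12\bigl(\det R\pi_*\cE+\det R\pi_*(\cE\otimes K_C)\bigr).
\]
Then $\cL=\cD(E(V))-\langle E(\chi)\rangle$. For a filtration $f=(\lambda,E_P)$ whose reduction has degree $d_P$,
\[
\ell(f):=-\wt(\cL|_{\gr f})=\sum_j j\deg E_L(V^j)+\chi(\lambda)=(\lambda,d_P)_V+\chi(\lambda),
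\qquad \mu(f)=\frac{\ell(f)}{\|\lambda\|_b}.
\]
A point lies in $\cM^{\mu\le c}$ if $\mu(f)\le c$ for all its nontrivial filtrations, and $\cM^{\sst}=\cM^{\mu\le0}$.

\begin{lem}\label{lem:faithful}
On $\cM_d$, a positive multiple of $\ell$ is defined by a faithful representation and a rational character.
\end{lem}
\begin{proof}
Adding a character $\psi$ of $G$ to $V$ adds $\psi(d)\psi(\lambda)$ to $\ell$, which can be undone by changing $\chi$. So we may assume that $(-,-)_V$ is positive definite. Let $V_0$ be faithful. For large $n$, the form $n(-,-)_V-(-,-)_{V_0}$ is positive definite, rational and Weyl-invariant. It is therefore a nonnegative rational combination of squares of characters and of the forms of the adjoint representations of the simple factors. Hence $r$ times this form equals $(-,-)_{V_1}$ for some $r>0$ and some representation $V_1$. The pair $(V_0^{\oplus r}\oplus V_1,\,rn\chi)$ defines $rn\ell$.
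\end{proof}

\subsection{Generalities on stratifications and GIT}\label{ss:general}
If $\mu$ defines a \emph{weak $\Theta$-stratification}, then the $\cM^{\mu\le c}$ are open. Each unstable geometric point has an \emph{HN filtration} maximizing $\mu$, unique up to scaling. The strata, which parameterize HN filtrations, are unions of components of the stacks of filtrations of the $\cM^{\mu\le c}$. The map $\ev_1:f\mapsto f(1)$ from a stratum to $\cM^{\mu\le c}$ is finite and radicial. One has a \emph{$\Theta$-stratification} if these maps are closed immersions \cite{HL}.

We use the following standard facts, with $S$ affine.

\smallskip\noindent(G1) \cite{Ses,Ke,Al,GHH} Let $\GL_r$ act on a scheme $Z$ that is equivariantly projective over an affine $S$-scheme $Z_0$ of finite type, with an ample linearization $\cA$. The open set $Z^{\sst}$ where some invariant section of a positive multiple of $\cA$ is nonzero has as its geometric points those all of whose filtrations satisfy $-\wt\cA\le0$. The stack $Z^{\sst}/\GL_r$ has an adequate moduli space, projective over $Z_0\git\GL_r$, and a multiple of $\cA$ descends to an ample bundle on it. A filtration of a semistable point has semistable associated graded if and only if its weight is zero. Each geometric fiber of the map to the moduli space has a unique closed point, and every point of the fiber has a filtration with this associated graded.

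\smallskip\noindent(G2) \cite{Al} The map from a stack of finite type over $S$ to its adequate moduli space $M$ is universally closed. A closed substack has an adequate moduli space that is finite over $M$.

\smallskip\noindent(G3) \cite{Ke}, \cite[\S1]{RR} Over an algebraically closed field $k$, let $v\ne0$ lie in the null cone of $W$. There are a cocharacter $\eta$ and an integer $m>0$ with $v\in W^{\eta\ge m}$ for which $m/\|\eta\|_b$ is maximal. The group $P_\eta$ depends only on $v$, so it contains the stabilizer of $v$ in $G(k)$. The same $\eta$ is optimal for the component $v_m$ of $v$ of weight $m$.

\section{The \texorpdfstring{$\Theta$}{Theta}-stratification}

\subsection{HN-boundedness}
The next statement is the affine case of \cite[Thm.~5.1]{HF}. The proof there passes through stacks of stable maps, which need not be Deligne--Mumford in positive characteristic, so we give a direct argument.

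\begin{prop}\label{prop:weak}
The invariant $\mu$ defines a weak $\Theta$-stratification of $\cM$.
\end{prop}
\begin{proof}
Fix $d$ and take $V$ faithful. The invariant is strictly $\Theta$-monotone by \cite[Prop.~3.6 and Thm.~3.9]{HF}, applied to an affine target without markings. By \cite[Thm.~B]{HL}, it remains to prove HN-boundedness. That is, for points in a bounded family, each filtration with $\mu>0$ must be replaced, without decreasing $\mu$, by one whose associated graded lies in a fixed bounded family.

The degrees of the subbundles of $E(V)$ are bounded above in the family. So there is a constant $c>0$ such that $(\lambda,d_B)_V$ and $(\lambda,d_B)_V+\chi(\lambda)$ are at most $c\|\lambda\|_b$, for all dominant $\lambda$ and all Borel reductions, of degree $d_B$ say.

Let $(\lambda,E_P)$ have $\mu>0$, and refine $E_P$ to a Borel reduction $E_B$. Let $\sigma$ be the cone of dominant cocharacters on which all weights of $W^{\lambda\ge0}$ are nonnegative. Every integral point of $\sigma$ defines a filtration by means of $E_B$, and $\ell$ is linear on $\sigma$. Only finitely many cones $\sigma$ occur. Fix finitely many integral generators $\lambda_i$ for each.

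Write $\lambda=\sum a_i\lambda_i$ with $a_i\in\bQ_{\ge0}$. Obtain $\lambda'$ by dropping the terms with $\ell(\lambda_i)<-c\|\lambda_i\|_b$, and let $\epsilon$ be the sum of $a_i\|\lambda_i\|_b$ over the dropped terms. Then
\[
\ell(\lambda')\ge\ell(\lambda)+c\epsilon\ge\mu(\lambda)(\|\lambda\|_b+\epsilon)\ge\mu(\lambda)\|\lambda'\|_b ,
\]
so $\lambda'\neq0$ and $\mu(\lambda')\ge\mu(\lambda)$.

If a simple root $\alpha$ is positive on $\lambda'$, it is positive on a retained $\lambda_i$. Expand $\lambda_i$ in fundamental coweights and a central part. All the numbers $(\omega^\vee,d_B)_V$ are bounded above and $\ell(\lambda_i)$ is bounded below, so $(\omega^\vee_\alpha,d_B)_V$ is bounded. These numbers and $d$ determine the degree of the reduction to $P_{\lambda'}$. Finally, reductions of bounded degree of the bundles in a bounded family are bounded, since they are sections of $E/P_{\lambda'}$ with finitely many Hilbert polynomials.
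\end{proof}

\subsection{Exponentials}
Let $k$ be an algebraically closed field over $S$, and let $\lambda$ be dominant. Write $U^-_\lambda=U'\times U''$, where $U''$ comes from the simple factors of $G_k$ that act trivially on $W$ and $U'$ from the others. Let $\rho$ denote the action on $W$. The next lemma is known (compare \cite{Se,BDP}); we include the short proof.

\begin{lem}\label{lem:exp}
If $W$ has low height, there is an $L_\lambda$-equivariant isomorphism of pointed varieties $\exp:\fu'\to U'$ such that $\xi v=0$ implies $\exp(\xi)v=v$ for $v\in W$. If the characteristic is good for the remaining factors, there is also an $L_\lambda$-equivariant isomorphism of pointed varieties $\fu''\to U''$.
\end{lem}
\begin{proof}
We may assume that $k$ has characteristic $p>0$. Grade $W$ by half the sum of the positive coroots. The degrees lie in an interval of length $\Ht(W)<p$. So the algebra $\mathfrak n$ of endomorphisms that lower degrees by at least $1$ satisfies $\mathfrak n^p=0$. The truncated exponential and logarithm are then inverse isomorphisms between $\mathfrak n$ and $1+\mathfrak n$, and the Campbell--Hausdorff formula holds.

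Let $U_1$ be the product of all negative root groups of the factors that act nontrivially. For such a root $\alpha$, we have $\rho(x_\alpha(t))=\sum t^iD_i$ with $D_i$ of weight $i\alpha$ and $i!D_i=D_1^i$. As $D_i=0$ for $i\ge p$, this gives $\rho(x_\alpha(t))=\exp(tD_1)$. Hence $D_1\ne0$, and $d\rho$ is injective on $\fu_1$.

By the Campbell--Hausdorff formula, $\log\rho(U_1)\subset d\rho(\fu_1)$. We obtain a $T$-equivariant morphism $\log:U_1\to\fu_1$ whose differential is the identity. A cocharacter contracts both sides to the origin, so $\log$ is an isomorphism. It identifies $U'$ and $\fu'$, which are the loci contracted by $-\lambda$. The inverse satisfies $\rho(\exp\xi)=\sum_{i<p}d\rho(\xi)^i/i!$, and this formula gives the two properties.

In good characteristic, the nilpotent and unipotent varieties of a simply connected simple group are equivariantly isomorphic, by Springer's theorem \cite[\S9.3]{BR}. Restricting to the loci contracted by $-\lambda$ proves the last claim.
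\end{proof}

\subsection{Infinitesimal uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
A finite, radicial, unramified morphism is a closed immersion. So we must show that the HN filtration $(\lambda,E_P)$ of a geometric point $(E,s)$ has no nonzero first order deformation. Such a deformation is a section $\xi$ of $E_P(\fg/\fg^{\ge0})$ with $\xi s=0$ in $E_P(W/W^{\ge0})$.

Suppose that $\xi\ne0$, and let $j<0$ be maximal such that $\xi$ lies in $E_P(\fg^{\ge j}/\fg^{\ge0})$. Its image $\xi_j\in H^0(E_L(\fg^j))$ is nonzero, and $\xi_js_0=0$. The component of $\xi_j$ in $\fu''$ acts on $W$ by zero, so the component in $\fu'$ also kills $s_0$. Lemma~\ref{lem:exp} now turns $\xi_j$ into a section $u\ne1$ of $E_L(U^-_\lambda)$ that fixes $s_0$. This is an automorphism of the associated graded point $z=(E_L\times^LG,s_0)$.

Let $c=\mu(\lambda,E_P)$. The point $z$ lies in $\cM^{\mu\le c}$, and its split filtration $(\lambda,E_L\times^LP)$ has invariant $c$. That filtration is therefore the HN filtration of $z$, and by uniqueness $u$ preserves it. Thus $u$ is a section of $E_L(U^-_\lambda\cap P)=1$, a contradiction.
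\end{proof}

The finite dimensional analog, needed in Section~\ref{s:hitchin}, requires only low height. Compare \cite{IMP}.

\begin{lem}\label{lem:kempf}
Suppose that $W$ has low height. Let $\kappa$ be any field over $S$, and let $v\in W(\kappa)$ be a nonzero point of the null cone. Let $\eta\in X_*(T)$ be conjugate over $\bar\kappa$ to an optimal cocharacter for $v$, and let $m$ be as in \textup{(G3)}. Then the closed subscheme
\[
F_v=\{hP_\eta: v\in hW^{\eta\ge m}\}\subset G_\kappa/P_\eta
\]
is isomorphic to $\Spec\kappa$.
\end{lem}
\begin{proof}
We may assume $\kappa=\bar\kappa$. By (G3), $F_v$ has one point, which we may take to be $P_\eta$. The stabilizer of $v_m$ in $G(\kappa)$ lies in $P_\eta$, so it meets $U^-_\eta$ trivially. In particular $U''=1$. A tangent vector to $F_v$ is an element $\xi\in\fg^{\eta<0}$ with $\xi v\in W^{\eta\ge m}$. If $\xi\ne0$, its component $\xi_j$ of lowest weight kills $v_m$. Then $\exp(\xi_j)\ne1$ fixes $v_m$, a contradiction.
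\end{proof}

\section{GIT for decorated vector bundles}\label{s:git}

In this section $S$ is affine, and nothing is assumed about the characteristic. Fix representations $W_0,W_1$ of $\GL_N$ and integers $e,e_1$. Let $\cP$ be the stack of the following data: a vector bundle $\cE$ of rank $N$ and degree $e$, line bundles $A_0,A_1$ of degrees $0,e_1$, and maps $A_i\to\cE(W_i)$ that are nonzero on every fiber. Over the stack of vector bundles, $\cP$ is a product of two Quot schemes, hence projective. So a filtration $f$ of a point of $\cP$ is just a descending filtration $\cE^{\ge j}$ by subbundles. Put
\[
w_i(f)=\max\{j:A_i\subset\cE(W_i)^{\ge j}\},\qquad \cH_i=-\langle A_i\rangle .
\]
Fix a rational number $\gamma>0$. For $\tau\ge0$, set
\[
\cL_\tau=\cD(\cE)+\tau\cH_0+\gamma\cH_1,\qquad
\ell_\tau(f)=-\wt\cL_\tau=\sum_jj\deg\gr^j\cE+\tau w_0(f)+\gamma w_1(f).
\]
A point is \emph{$\tau$-semistable} if $\ell_\tau\le0$ on all its filtrations.

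A full flag of $\cE$ and a dominant $\lambda\in\bZ^N$ determine a filtration, and we write $\|f\|$ for the Euclidean norm of $\lambda$. Splitting the flag at the generic point of $C$, we see that
\begin{equation}\label{eq:min}
w_i=\min_{\beta\in\Sigma_i}\beta(\lambda),
\end{equation}
where $\Sigma_i$ is a set of weights of $W_i$ that does not depend on $\lambda$. Fix $c_0$ such that $|\beta(\lambda)|\le c_0\sum|\lambda_k|$ for all weights $\beta$ of $W_0$ and $W_1$.

\subsection{Boundedness}

\begin{lem}\label{lem:bounded}
For each $c\ge0$, the points of $\cP$ such that $\ell_0(f)\le c\|f\|$ whenever $w_0(f)\ge0$ form a bounded set. In particular, the $\tau$-semistable points are bounded uniformly in $\tau$.
\end{lem}
\begin{proof}
Choose a full flag in which each $\cE_k/\cE_{k-1}$ is a line subbundle of $\cE/\cE_{k-1}$ of maximal degree $d_k$. Riemann--Roch for $\cE_{k+1}/\cE_{k-1}$ gives $d_k-d_{k+1}\ge-2g$. It suffices to bound $\mathbf d=(d_1,\dots,d_N)$.

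Let $\Sigma$ be the set of weights of $W_0$ that are greater than or equal to, in the dominance order, some weight $\beta'$ of $W_0$ with $\beta'(\mathbf d)\ge0$. The sum $W_\Sigma$ of the corresponding weight spaces is stable under the Borel subgroup. The bundle $\cE(W_0/W_\Sigma)$ is an iterated extension of line bundles of negative degree. Since $\deg A_0=0$, we get $A_0\subset\cE(W_\Sigma)$.

The simple roots and the elements of $\Sigma$ are bounded below on $\mathbf d$ by a constant depending only on $g$ and $W_0$. By Hoffman's theorem \cite{Ho}, the distance from a point to a polyhedral cone is at most a constant times the largest violation of the defining inequalities. Only finitely many sets $\Sigma$ occur. So there is a dominant $\lambda\in\bQ^N$, nonnegative on $\Sigma$, with $\|\lambda-\mathbf d\|\le c'$ for a uniform constant $c'$.

The corresponding filtration, which we may scale to be integral, has $w_0\ge0$. Therefore
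\[
c\|\lambda\|\ge\lambda\cdot\mathbf d+\gamma w_1\ge\|\lambda\|^2-(c'+\gamma c_0N)\|\lambda\|.
\]
This bounds $\lambda$, and hence $\mathbf d$.
\end{proof}

\subsection{The parameter space}
Fix a rational $\tau>0$. Given an integer $m>0$, put $a=mq+1-g$ and
\[
h(\cF)=\deg\cF+a\rk\cF=h^0(\cF(m))-h^1(\cF(m)).
\]
Let $\Lambda$ be a free $\cO_S$-module of rank $e+aN$. Let $Q$ be the scheme of maps $\Lambda\otimes\cO_C\to\cE(m)$ that are generically surjective on each fiber, where $\cE$ is a vector bundle of rank $N$ and degree $e$. By duality, $Q$ is the Quot scheme of subsheaves $\cE(m)^\vee\subset\Lambda^\vee\otimes\cO_C$.

Let $Z$ be the fiber product of $Q$ and $\cP$ over the stack of vector bundles. It is a projective $S$-scheme with an action of $\GL(\Lambda)$. For rational $\theta<1$, consider the linearized bundle
\[
\cA=\cL_\tau+\theta\bigl(\det R\pi_*\cE(m)-\det\Lambda\bigr).
\]

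\begin{lem}\label{lem:ample}
If $a>c_0(\tau+\gamma)$, then $\cA$ is ample for all $\theta<1$ close enough to $1$.
\end{lem}
\begin{proof}
We argue numerically on the geometric fibers over $S$. Put $\Delta=\langle\det\cE\rangle$. Then $\det R\pi_*\cE(m)\equiv a\Delta-\cD(\cE)$, so
\[
\cA\equiv\bigl[(1-\theta)\cD(\cE)+(\theta a-c_0(\tau+\gamma))\Delta\bigr]
+\bigl[\tau(\cH_0+c_0\Delta)+\gamma(\cH_1+c_0\Delta)\bigr].
\]
Grothendieck's ample bundles on $Q$ are $-\det R\pi_*\cE^\vee(n)\equiv\cD(\cE)+(nq+1-g)\Delta$ for $n\gg0$. So for $\theta$ near $1$, the first bracket is the pullback of an ample class on $Q$. It suffices to show that the second is nef and ample relative to $Q$.

\emph{Nefness.} Let $\Gamma$ be a smooth projective curve mapping to $Z$. For a general point $x\in C$, the bundle $\cE_x$ on $\Gamma$ is generically generated by sections, and $A_{i,x}\to\cE_x(W_i)$ is nonzero. Hence $\cE_x$ has a full flag whose quotients have degrees $n_k\ge0$. Then $\cE_x(W_i)$ is an iterated extension of line bundles of degree at most $c_0\sum n_k$. Thus $\deg A_{i,x}\le c_0\deg\cE_x$, which says that $(\cH_i+c_0\Delta)\cdot\Gamma\ge0$.

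\emph{Relative ampleness.} We show that $-\langle A\rangle$ is ample on the scheme of line subsheaves $A$, of fixed degree, of a fixed bundle $\cF$. A linear form on a fiber $\cF_x$ gives a section of $A_x^{-1}$. By the Nakai--Moishezon criterion and induction on dimension, it is enough to find, on each subvariety of positive dimension, such a section that vanishes somewhere but not everywhere. If two members have different saturations, use a general point $x$ and a form that kills only one of them. Otherwise the members are $\bar A(-D)$ for infinitely many effective divisors $D$ of one degree. Then use a point $x$ that lies in the support of some $D$ but not of all.
\end{proof}

\subsection{Comparison of semistability}

\begin{prop}\label{prop:git}
For rational $\tau>0$ and suitable $m$ and $\theta$, the $\tau$-semistable locus of $\cP$ is an open substack isomorphic to $Z^{\sst}/\GL(\Lambda)$. This isomorphism identifies $\cL_\tau$ with $\cA$. If $f$ is a filtration of a $\tau$-semistable point and $\ell_\tau(f)=0$, then $\gr f$ is $\tau$-semistable.
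\end{prop}
\begin{proof}
Put $c_1=Nc_0(\tau+\gamma)+|e|$ and $c_2=2c_1+2+Ng$. To \emph{delete} the term $\cF=\cE^{\ge j_0}$ from a filtration $f$ means to replace $\cE^{\ge j}$ by $\cE^{\ge j+1}$ for all $j\ge j_0$. This lowers the weights on $\cF$ by one. By \eqref{eq:min}, the resulting filtration $f'$ satisfies
\begin{equation}\label{eq:delete}
|\ell_\tau(f)-\ell_\tau(f')-\deg\cF|\le c_1 .
\end{equation}
In particular, the filtration with weight $1$ on $\cF$ and weight $0$ on $\cE/\cF$ has $\ell_\tau\ge\deg\cF-c_1$. So the $\tau$-semistable points lie in the bounded set $\mathfrak S$ of points all of whose subbundles have degree at most $c_2$.

Call a subbundle \emph{small} if its degree is less than $-c_1-Ng$. Neither $0$ nor $\cE$ is small. By \eqref{eq:delete}, deleting a small term increases $\ell_\tau$ by more than $Ng$. For points of $\mathfrak S$, the subbundles $\cF$ that are not small form a bounded family. Choose $m$ so that $a>c_0(\tau+\gamma)$ and so that all these $\cF(m)$ are globally generated with $H^1=0$. Then choose $\theta\ge\frac12$ so that $\cA$ is ample and $(1-\theta)Nmq\le1$.

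A cocharacter of $\GL(\Lambda)$ gives a filtration $\Lambda^{\ge j}$ and a limit in $Z$, hence a filtration $f$ in $\cP$. The limiting map is generically surjective, so $\cE^{\ge j}(m)$ is the subbundle generically generated by $\Lambda^{\ge j}$. Summation by parts gives
\begin{equation}\label{eq:weight}
-\wt\cA=\ell_\tau(f)+\theta\sum_{j\in\bZ}\bigl(\dim\Lambda^{\ge j}-h(\cE^{\ge j})\bigr).
\end{equation}
We will also use that a generically generated bundle of rank at most $N$ has $h^1\le Ng$.

\emph{Step 1: a point of $Z^{\sst}$ lies over $\mathfrak S$, and $\Lambda\cong H^0(\cE(m))$.}
Let $\cF\subset\cE$ be a subbundle. Let $\Lambda'$ be the kernel of $\Lambda\to H^0((\cE/\cF)(m))$, and let $\cF'\subset\cF$ be the subbundle that it generically generates. Apply \eqref{eq:weight} with weight $1$ on $\Lambda'$ and weight $0$ on the quotient:
\[
0\ge(1-\theta)\deg\cF'-c_1+\theta(\dim\Lambda'-a\rk\cF').
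\]
Since $\deg\cF'\ge-Nmq$, we get $\dim\Lambda'\le a\rk\cF+2c_1+2$. On the other hand,
\[
\dim\Lambda'\ge h(\cE)-h(\cE/\cF)-Ng=\deg\cF+a\rk\cF-Ng.
\]
Hence $\deg\cF\le c_2$, and the point lies over $\mathfrak S$. It follows that $h^0(\cE(m))=\dim\Lambda$. For $\cF=0$ the filtration $f$ is trivial, and \eqref{eq:weight} gives $\Lambda'=0$. So $\Lambda\to H^0(\cE(m))$ is bijective.

\emph{Step 2: a point as in Step 1 is in $Z^{\sst}$ if and only if it is $\tau$-semistable.}
Consider any point over $\mathfrak S$ with $\Lambda\cong H^0(\cE(m))$. A filtration $f$ without small terms is induced by $\Lambda^{\ge j}=H^0(\cE^{\ge j}(m))$, and then $-\wt\cA=\ell_\tau(f)$. If some $f$ has $\ell_\tau(f)>0$, we delete its small terms and obtain a destabilizing cocharacter.

Conversely, let the point be $\tau$-semistable, and take any $\Lambda^{\ge j}$. The $j$th summand in \eqref{eq:weight} is at most $h^1(\cE^{\ge j}(m))$. This is zero if $\cE^{\ge j}$ is not small, and at most $Ng$ otherwise. So $-\wt\cA\le\ell_\tau(f')\le0$, where $f'$ is obtained from $f$ by deleting all small terms.

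\emph{Conclusion.} The open subset of $Z$ where $\Lambda\cong H^0(\cE(m))$ is a $\GL(\Lambda)$-torsor over an open substack of $\cP$ containing $\mathfrak S$, and $\cA=\cL_\tau$ there. This proves the first two claims. If $\ell_\tau(f)=0$ at a semistable point, then $f$ has no small term. It thus comes from a cocharacter of weight zero, and (G1) applies.
\end{proof}

\subsection{The limit of large \texorpdfstring{$\tau$}{tau}}

\begin{prop}\label{prop:walls}
The $\tau$-semistable locus is independent of $\tau$ for $\tau\gg0$. Denote it by $\cP^\infty$. Every filtration of a point of $\cP^\infty$ has $w_0\le0$.
\end{prop}
\begin{proof}
Cut the dominant chamber by the hyperplanes $\beta=\beta'$, for weights $\beta,\beta'$ of the same $W_i$. Choose finitely many integral generators for each resulting cone. A \emph{test filtration} is one given by a full flag and one of these generators. By \eqref{eq:min}, $\ell_\tau$ is linear on each cone, so semistability can be checked on test filtrations.

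On the test filtrations of a fixed point $x$, the function $w_0$ takes finitely many values, and the values of $\ell_0$ are discrete and bounded above. So the set $I_x$ of real $\tau>0$ for which $x$ is semistable is an interval defined by finitely many rational inequalities. We claim that only finitely many positive numbers occur as endpoints of the intervals $I_x$.

Let $\tau>0$ be an endpoint of $I_x$. Then some filtration $f$ of $x$ has $\ell_\tau(f)=0$ and $w_0(f)\ne0$. By Proposition~\ref{prop:git}, $z=\gr f$ is $\tau$-semistable. By Lemma~\ref{lem:bounded}, there are finitely many possibilities, independently of $x$ and $\tau$, for the ranks and degrees of the $r\le N$ nonzero summands of $\gr\cE$.

Any assignment of weights $\nu\in\bZ^r$ to these summands defines a filtration of $z$. By \eqref{eq:min}, the resulting pair of functions $(\ell_0,w_0)$ on $\bZ^r$ belongs to a finite list. If $\lambda$ denotes the weights of $f$, then
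\[
\ell_{\tau'}(\pm\lambda)=\pm(\tau'-\tau)w_0(f).
\]
So $\tau$ is the only number $\tau'$ such that $\ell_0+\tau'w_0\le0$ on $\bZ^r$. Thus $\tau$ is determined by the pair of functions, which proves the claim and the first assertion. The second follows by letting $\tau\to\infty$.
\end{proof}

Now suppose that $W_0=W'\oplus\cO_S$. Let $\cP^\circ\subset\cP$ be the open substack where the component $A_0\to\cO_C$ is nonzero, and so an isomorphism. It parameterizes triples $(\cE,s,A_1)$ with $s\in H^0(\cE(W'))$, and $\cH_0$ is trivial on it. A filtration of a point of $\cP^\circ$ has $w_0\le0$, with equality if and only if it stays in $\cP^\circ$. Let $\cP^{\circ,\sst}$ be the locus where $\ell_0\le0$ for all filtrations in $\cP^\circ$.

\begin{cor}\label{cor:open}
We have $\cP^{\circ,\sst}=\cP^\circ\cap\cP^\infty$. This stack has a quasi-projective adequate moduli space, to which a multiple of $\cL_0$ descends as an ample bundle.
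\end{cor}
\begin{proof}
The inclusion $\supset$ is clear. For the other, $\ell_0$ is bounded above on the test filtrations of a given point, so those with $w_0\le-1$ have $\ell_\tau\le0$ for $\tau\gg0$.

By (G1), $\cP^\infty$ has a projective adequate moduli space $\overline M$. Let $x\in\cP^{\circ,\sst}$, and let $f$ be a filtration of $x$ such that $\gr f$ is the closed point of its fiber over $\overline M$. The grading of $\gr f$ and its negative give filtrations with $w_0=\pm w_0(f)$. By Proposition~\ref{prop:walls}, $w_0(f)=0$, so $\gr f\in\cP^\circ$. As $\cP^\circ$ is open, it contains the whole fiber. Hence $\cP^{\circ,\sst}$ is the preimage of an open subscheme of $\overline M$. Finally, $\cL_\tau=\cL_0$ on $\cP^\circ$.
\end{proof}

\section{Moduli spaces and the Hitchin morphism}\label{s:hitchin}

\subsection{Construction of the moduli space}\label{ss:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
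By Lemma~\ref{lem:faithful}, we may assume that $V$ is faithful. The moduli spaces and the descended line bundles glue, so we may also assume that $S$ is affine and $\GL(V)=\GL_N$.

The quotient $\GL_N/G$ is affine \cite[Thm.~9.4.1]{Al}. Hence $X/G=X'/\GL_N$ for the affine scheme $X'=\GL_N\times^GX$. Coherent $\GL_N$-modules are quotients of representations \cite{Th}, so there is a closed equivariant embedding of $X'$ in a representation $W'$. For the same reason, if $n\chi$ is integral, the associated line bundle on $\GL_N/G$ is an equivariant subbundle of $W_1\otimes\cO$ for some representation $W_1$.

Form $\cP$ from $W_0=W'\oplus\cO_S$ and $W_1$, with $\gamma=1/n$ and with the degrees determined by $d$. The stack $\cM_d$ is closed in the stack of pairs $(\cE,s)$. Let $\cP_X\subset\cP^\circ$ be its preimage. Setting $A_1=E(n\chi)$ defines a section of the projective morphism $\cP_X\to\cM_d$. We thus have closed immersions
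\[
\cM_d\subset\cP_X\subset\cP^\circ,
\]
and $\cL_0$ restricts to $\cL$. A filtration of a point of a closed substack stays in that substack. So Lemma~\ref{lem:bounded} bounds $\cM_d^{\mu\le c}$, because the norms $\|\lambda\|_b$ and $\|\lambda\|_V$ are comparable. Moreover $\cM_d^{\sst}=\cM_d\cap\cP^{\circ,\sst}$, and the remaining claims follow from Corollary~\ref{cor:open} and (G2).
\end{proof}

In the same way, for any choice of $W_1$, $e_1$ and $\gamma$, the stack $\cP_X^{\sst}=\cP_X\cap\cP^{\circ,\sst}$ has a quasi-projective adequate moduli space $M_X$. For the choice above, $M_d$ is finite over $M_X$. So Theorem~\ref{thm:main}(2) follows from the next statement.

\begin{prop}\label{prop:proper}
If $W$ has low height, then $M_X\to X\git G$ is proper.
\end{prop}

We prove this after two lemmas.

\subsection{Integral models}
Let $\fo$ be a discrete valuation ring over $S$, with uniformizer $\varpi$, fraction field $\cK$ and residue field $\kappa$. In our application $\kappa$ is the function field of a curve, and we are not free to enlarge it.

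\begin{lem}\label{lem:cartan}
Let $H$ be $\GL_N$ or $\SL_N$, let $R$ be a representation, and let $v\in R(\fo)$. If $hv\in\varpi R(\fo)$ for some $h\in H(\cK)$, then the reduction $\bar v$ lies in $R^{\eta>0}$ for a cocharacter $\eta$ defined over $\kappa$.
\end{lem}
\begin{proof}
Write $h=h_1\lambda(\varpi)h_2$ with $h_i\in H(\fo)$. The component of $h_2v$ of $\lambda$-weight $j\le0$ is divisible by $\varpi^{1-j}$. Take $\eta=\bar h_2^{-1}\lambda\bar h_2$.
\end{proof}

The next argument is a form of Langton's algorithm; compare \cite[\S6]{AHH}.

\begin{lem}\label{lem:integral}
Suppose that $W$ has low height. Let $v\in W(\cK)$ be a vector on which all invariant functions take values in $\fo$. Then there are $n>0$ and $h\in G(\cK(\varpi^{1/n}))$ such that $hv\in W(\fo[\varpi^{1/n}])$.
\end{lem}
\begin{proof}
For $h\in G(\cK)$ and $\nu\in X_*(T)_\bQ$, put
\[
r(h,\nu)=\min\Bigl(0,\ \min_\beta\bigl(\val((hv)_\beta)+\beta(\nu)\bigr)\Bigr),
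\]
where $(hv)_\beta$ are the weight components. For fixed $h$, maximizing over $\nu$ is a linear program. Its constant terms are integers, and its matrix belongs to a finite list. So the maximum is attained, and its denominator is bounded independently of $h$. Therefore $r(h,\nu)$ attains a maximum $r\le0$ over all pairs. Replacing $v$, we may assume that it does so at $(1,\nu)$.

Choose $n$ with $n\nu$ and $nr$ integral, and set $t=(n\nu)(\varpi^{1/n})$. If $r=0$, then $tv$ is integral and we are done. Suppose that $r<0$. The vector $v'=\varpi^{-r}tv$ is integral, with nonzero reduction $\bar v\in W(\kappa)$. Homogeneous invariants of positive degree vanish at $\bar v$, because they are integral at $v$. So $\bar v$ is in the null cone, by (G1).

The weights $\beta$ that occur in $\bar v$ satisfy $\beta(\nu)\equiv r$ modulo $\bZ$. Hence the group scheme $\mu_n$, acting through $n\nu$, scales $\bar v$ and preserves $F_{\bar v}$. By Lemma~\ref{lem:kempf}, $F_{\bar v}$ is a reduced rational point, so it is fixed by $\mu_n$, even if the characteristic divides $n$. Each Bruhat cell of $G/P_\eta$ is $T$-equivariantly a product of root groups. The point is therefore $uwP_\eta$, with $w$ in the Weyl group and
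\[
u=\prod x_\alpha(\bar c_\alpha),\qquad c_\alpha\in\fo,
\]
where the product involves only roots with $\alpha(\nu)\in\bZ$.

Put $h=\prod x_\alpha(c_\alpha\varpi^{-\alpha(\nu)})\in G(\cK)$. Then $tht^{-1}$ is an integral lift of $u$. So $\varpi^{-r}th^{-1}v$ is integral, and its reduction $u^{-1}\bar v$ lies in $W^{w\eta>0}$. It follows that $r(h^{-1},\nu+\epsilon w\eta)>r$ for small rational $\epsilon>0$, contradicting maximality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
The morphism is separated and of finite type, so we check the existence part of the valuative criterion. Let $R$ be a discrete valuation ring over $X\git G$ with fraction field $K$, and take a $K$-point of $M_X$. We may extend $R$ freely. So we may lift the point to $(E,s,A_1)\in\cP_X^{\sst}(K)$, and by \cite{DS} we may assume that $E$ is trivial over $\cK=K(C)$.

Let $\fo$ be the local ring of $C_R$ at the generic point of the special fiber. A uniformizer $\varpi$ of $R$ is also one of $\fo$. The invariants of $s\in X(\cK)$ lie in $R$. By Lemma~\ref{lem:integral}, after adjoining a root of $\varpi$ to $R$, there is a trivialization of $E_\cK$ in which $s\in X(\fo)$. Thus $s\in W'(\fo)$ in some basis of $\cE_\cK$.

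The stack $\cP^\infty$ is universally closed over $S$. After a further extension of $R$, our point extends to an $R$-point $(\cE,A_0,A_1)$ of $\cP^\infty$. Trivialize $\cE$ over $\fo$. Then $A_0$ is generated by a vector $(v,t)\in W'(\fo)\oplus\fo$ with nonzero reduction, and $s=v/t$.

Suppose that $t$ is not a unit. By the previous paragraph, $hv\in tW'(\fo)\subset\varpi W'(\fo)$ for some $h\in\GL_N(\cK)$. Lemma~\ref{lem:cartan} gives a weighted flag at the generic point of the special curve, for which $(\bar v,0)$ has positive weight. It extends to a filtration by subbundles with $w_0>0$, contradicting Proposition~\ref{prop:walls}. So $t$ is a unit. The $R$-point then lies in $\cP^{\circ,\sst}$, and hence in its closed substack $\cP_X^{\sst}$.
\end{proof}

\section{Sharpness of the height bound}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Every prime is good for $\SL_2$, so (a) implies (b) and (c) by Theorem~\ref{thm:main}.

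Suppose that $\Ht(W)\ge p$. Then $W$ has an irreducible summand of highest weight $n_0+pn_1$, with $0\le n_0<p$ and $n_1\ge1$. By Steinberg's tensor product theorem, it is $L(n_0)\otimes L(n_1)^{(1)}$, where $(1)$ denotes the Frobenius twist. Let $v$ be the product of a lowest weight vector of the first factor and a highest weight vector of the second. It has weight $pn_1-n_0>0$. It is fixed by the Frobenius kernel $\alpha_p$ of the negative root group $x_-$.

Over any field, a nonzero vector of $W$ has positive weights for at most one line of the standard representation, since two distinct lines give opposite gradings. For $v$, this is the line spanned by the first basis vector $e_1$.

\emph{Failure of \textup{(c)}.} Let $\chi$ be the inverse of the tautological character of $\bG_m$. Consider the trivial bundle with the constant section $v$. A filtration with cocharacter $(i\alpha^\vee,j)$, $i\ge0$, and line subbundle $A\subset\cO_C^2$ has $\ell=2i\deg A-j$. The choice $(i,j)=(1,-1)$ and $A=\cO_Ce_1$ shows that the point is unstable.

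Conversely, $\ell>0$ forces $j<0$. Then $i>0$ and $v$ has positive weights for $A$, so $A=\cO_Ce_1$. The HN filtration is thus given by this line. The group $\alpha_p$ acts by automorphisms of the point and moves the line freely. Hence the fiber of $\ev_1$ on the stratum contains a copy of $\alpha_p$, and $\ev_1$ is not an immersion.

\emph{Failure of \textup{(b)}.} Since $C$ is not ordinary, it carries a nontrivial $\alpha_p$-torsor. Over $k(C)$ this is given by $z^p=y$ with $dy\ne0$. The induced $\SL_2$-bundle $E$ is an extension of $\cO_C$ by $\cO_C$, so it is semistable. The vector $v$ defines a section $s$ of $E(W)$, equal to $x_-(z)v$ in a suitable trivialization over $k(C)$. The only line for which $s$ has positive weights is spanned by $(1,z)$. This line is not defined over $k'(C)$ for any extension $k'/k$.

The point $(E,\varpi^{-1}s)$ over $k(\!(\varpi)\!)$ is semistable and maps to the origin of $W\git\SL_2$. If the Hitchin morphism were proper, this point would have a limit in $\cM^{\sst}$ after an extension of valuation rings. Then $\varpi^{-1}s$ would be integral in some trivialization at the generic point of the special curve. By Lemma~\ref{lem:cartan}, the line above would be defined over some $k'(C)$, a contradiction.
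\end{proof}

\section{The case of projective-over-affine targets}

Put $\cN=\cM^G_n(Y)_d$. Its points are $G$-bundles $E$ with an $n$-pointed stable map $u:\tilde C\to E(Y)$ of genus $g$ and of degree one over $C$. The morphism $\cN\to\cM$ is proper with finite relative inertia, and quasi-compact open substacks of $\cN$ are quotients by general linear groups \cite{AO}.

For $\delta_{\rm mrk}=0$, the numerator of $\mu_\delta$ is $\ell^0-\epsilon\wt\cC(\epsilon)$, where $\epsilon>0$ is infinitesimal \cite[\S2.3]{HF}. Here
\[
\ell^0=(\lambda,d_P)_V-\wt L_{\rm gen},
\]
with the last weight taken at the generic point of $C$. We have absorbed $\delta_{\rm gen}$ into the rational semiample bundle $L_{\rm gen}$ on $Y/G$. The Cornalba bundle $\cC(\epsilon)$ is a polynomial in $\epsilon$ whose coefficients are line bundles. We use only that, over a quasi-compact open substack of $\cM$, the bundle $\cC(1/k)$ is relatively ample for $k\gg0$ \cite[proof of Prop.~2.13]{HF}.

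The next lemma replaces \cite[App.~B]{HF}, which assumes Deligne--Mumford fibers.

\begin{lem}\label{lem:lift}
Let $k$ be algebraically closed, let $\cZ\to\Theta_k$ be proper with finite relative inertia, and suppose that $\cZ$ is a quotient by $\GL_r$. Then every $k$-point $z$ over $1$ has a filtration whose composite to $\Theta_k$ is $t\mapsto t^j$ for some $j>0$.
\end{lem}
\begin{proof}
Replace $\cZ$ by the closure of $z$. The coarse space of $\cZ\times_\Theta\mathbb A^1$ is then finite over $\mathbb A^1$, so $\cZ$ is adequately affine. By \cite[Thm.~4.3.1]{Al}, it is the quotient of an affine scheme by $\GL_r$. The Hilbert--Mumford criterion gives a filtration of $z$ whose associated graded is a closed point. By properness, that point lies over $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
As in \S\ref{ss:construction}, we take $S$ affine and $V$ faithful; the character from Lemma~\ref{lem:faithful} is absorbed into $L_{\rm gen}$. For some $r>0$ and some representation $W_1$, the bundle $L_{\rm gen}^{r}$ on $\GL_N\times^GY$ is an equivariant quotient of $W_1^\vee\otimes\cO$. We form $\cP_X$ with this $W_1$ and $\gamma=1/r$.

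We first contract the rational tails, as in \cite{PR}. For a family of stable maps, let $\varphi:\tilde C\to C$ be the projection. Since $R^1\varphi_*\cO=0$ and $u^*L^r_{\rm gen}$ is a quotient of $\varphi^*\cE(W_1)^\vee$, we have $R^1\varphi_*u^*L^r_{\rm gen}=0$. So $\cF=\varphi_*u^*L^r_{\rm gen}$ is a flat family of sheaves of rank one and fixed degree, compatible with base change. A two-term locally free resolution gives a canonical map $\cF\to\det\cF$, which is an isomorphism where $\cF$ is invertible. Dualizing the composite $\cE(W_1)^\vee\to\det\cF$ defines $A_1$.

This gives a morphism $\Phi:\cN\to\cP_X$ over $\cM$. It is proper with finite relative inertia, and $\ell^0=\ell_0\circ\Phi$. By Lemma~\ref{lem:lift}, $\ell^0\le0$ on all filtrations of a point if and only if the point lies in $\cN_0=\Phi^{-1}(\cP_X^{\sst})$. By Proposition~\ref{prop:git} and (G1), a filtration of such a point has $\ell^0=0$ if and only if it stays in $\cN_0$. So the $\mu_\delta$-semistable locus is the $\cC(\epsilon)$-semistable locus of $\cN_0$.

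Write $\cP_X^{\sst}=Z_X/\GL(\Lambda)$, with $Z_X$ affine over $M_X$. The coarse space $N_0$ of the pullback of $\cN_0$ to $Z_X$ is projective over $Z_X$, and the coefficients of $\cC$ descend to rational linearized bundles on it. By Lemma~\ref{lem:lift} again, semistability can be tested on $N_0/\GL(\Lambda)$.

The coefficients of $\cC$ lie in the span of finitely many ample bundles $\cC(1/k_i)$. Locally on $M_X$, these embed $N_0$ equivariantly in a product of projective spaces and an affine space. As in the proof of Proposition~\ref{prop:walls}, semistability can then be tested on the conjugates of finitely many cocharacters. On these, $\wt\cC(\epsilon)$ takes finitely many values. So $\cC(\epsilon)$-semistability agrees with $\cC(1/k)$-semistability for $k\gg0$.

By (G1), this locus is open and has an adequate moduli space projective over $M_X$. That space is also an adequate moduli space for the preimage in $\cN_0$. It is polarized by $\cC(1/k)$ plus a large multiple of $\Phi^*\cL_0$, so the construction glues over $S$. Proposition~\ref{prop:proper} gives projectivity over $X\git G$ in low height. If $Y$ is projective, we may run the whole argument with $X$ replaced by $S$ and $W=0$, which has height zero.
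\end{proof}

\begin{ex}\label{ex:marking}
The semistable locus need not be open when $\delta_{\rm mrk}$ is large, so \cite[Thm.~5.1]{HF} cannot hold for all marking weights. Work over $\mathbb C$ with $g\ge1$. Take $G=\mathrm{PGL}_2$, $Y=\bP^1$, $V=\fg$ and $\delta_{\rm gen}=0$, with one marking carrying the bundle $\cO(2)$ and the weight $\delta_{\rm mrk}=4$.

Fix $x\in C$ and let $\cE=\cO_C\oplus\cO_C(-x)$. For $y\in\bP(\cE)\setminus\bP(\cO_C)$, take the union of the section $\bP(\cO_C)$ and the fiber through $y$, marked at $y$. This is a family of stable gauged maps. The filtration given by a line subbundle $A\subset\cE$ has leading weight $4\deg A+2\pm4$, with the plus sign exactly when $y\in\bP(A)$. This weight is never zero. It is positive if and only if $y\in\bP(A)$ and $\deg A\ge-1$.

The subbundles of degree at least $-1$ are $\cO_C$ and the graphs of the maps $\cO_C(-x)\to\cO_C$. All these maps vanish at $x$. So these subbundles cover every fiber of $\bP(\cE)$ except the one over $x$, which they meet in only two points. The semistable members of the family therefore form a nonempty subset of a single fiber, and this is not open. A bound on the weight of a decoration at a point also appears in Beck's construction \cite{Be}.
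\end{ex}

\end{document}
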